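\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dshe}{d_{\mathrm{SHE}}}
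\newcommand{\tmix}{t_{\mathrm{mix}}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[Cutoff profile for the lattice free field]{The cutoff profile for the Glauber dynamics of the lattice free field in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganguly and Gheissari proved that the heat-bath Glauber dynamics for the discrete Gaussian free field (DGFF) on a box of side $n$ in $\mathbb Z^2$ has cutoff with window $O(n^2\log\log n)$. We show that in every dimension $d$, the worst case over initial heights at most $n$ has cutoff at $\frac{d}{\pi^2}n^2\log n$ with window of order $n^2$, and we compute the limiting profile. The proof compares the dynamics with the stochastic heat equation in total variation. It also gives the profile from the flat surface, where there is no cutoff, and a universal cutoff profile for Gibbs samplers of arbitrary Gaussian measures. The latter removes the superharmonicity assumption from a recent theorem of Bristiel. Finally, we prove cutoff with window $O(n^2)$ for the DGFF above a hard floor in every dimension $d\ge2$.
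\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The large-scale fluctuations of many randomly evolving interfaces are described by the stochastic heat equation with additive noise (SHE), whose equilibrium is the Gaussian free field. The basic lattice model in this class is the heat-bath Glauber dynamics for the discrete Gaussian free field (DGFF). Each site, at rate one, replaces its height by the average of the neighboring heights plus a standard Gaussian.

A scaling limit describes finitely many Fourier modes of the surface. The mixing time involves all the modes at once, and for surfaces of dimension greater than one it is much less well understood. Ganguly and Gheissari \cite{GG} proved that on a box of side $n$ in $\mathbb Z^2$, the dynamics started from heights at most $n$ has cutoff at $\frac2{\pi^2}n^2\log n$ with window $O(n^2\log\log n)$. They left open the cutoff profile, the case $d\ge3$, the mixing time from the flat surface, and the effect of a hard floor. Bristiel \cite{Bri} recently obtained a profile on general graphs, for superharmonic initializations of prescribed energy.

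In this paper we settle the first three questions, and we prove cutoff in the setting of the fourth.

\subsection{Main results}

Let $V$ be a set of $N$ sites and let $L$ be a symmetric positive definite $V\times V$ matrix with unit diagonal. Let $\lambda$ be its smallest eigenvalue, and set
\[
\mu=\cN(0,L^{-1}),\qquad \cE(h)=\langle h,Lh\rangle .
\]
In the Glauber dynamics $(h_t)_{t\ge0}$ for $\mu$, every site $x$ has a rate-one Poisson clock. When it rings, $h(x)$ is replaced by $h(x)-(Lh)(x)+Z$, where $Z$ is an independent standard Gaussian. Every non-degenerate Gaussian measure takes this form after translating and rescaling each coordinate, and these operations commute with heat-bath updates. Write $\sP_t^h$ for the law of $h_t$ when $h_0=h$, and $\dtv(t,h)=\|\sP_t^h-\mu\|_\tv$.

The DGFF on $\Lambda_n=\{1,\dots,n-1\}^d$ with zero boundary conditions is the case $L=I-P$, where $P(x,y)=\frac1{2d}\one\{x\sim y\}$. Here $\lambda=1-\cos(\pi/n)$ in every dimension.

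\begin{definition}
The mixing time from a set $\Omega$ of initializations is $\tmix(\epsilon)=\inf\{t:\sup_{h\in\Omega}\dtv(t,h)\le\epsilon\}$. There is \emph{cutoff with window $s_n$} if, for every $\epsilon\in(0,\frac12)$, we have $\tmix(\epsilon)-\tmix(1-\epsilon)=O(s_n)$ and $s_n=o(\tmix(\epsilon))$.
\end{definition}

Let $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-u^2}du$. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $d\ge1$. Let $a_n$ satisfy $a_nn^{d/2-1}\to\infty$ and $\log a_n=o(n^{d+2})$, and set
\[
t_\star=\lambda^{-1}\log\big(a_nn^{d/2-1}\big).
\]
For every $s\in\R$, the Glauber dynamics for the DGFF on $\Lambda_n$ satisfies
\[
\lim_{n\to\infty}\ \sup_{\|h\|_\infty\le a_n}\dtv(t_\star+sn^2,h)=\erf\Big(\frac\pi4\Big(\frac8{\pi^2}\Big)^{d/2}e^{-\pi^2s/2}\Big).
\]
\end{theorem}

\begin{remark}
For $a_n=n$ we have $t_\star=\frac d{\pi^2}n^2\log n+O(\log n)$, the location predicted in \cite{GG}. For $d=2$ the limit is $\erf(\frac2\pi e^{-\pi^2s/2})$, so the lower bound of \cite[Theorem 1.4]{GG} is sharp. For $d\ge3$ there is cutoff even when $a_n=1$.
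\end{remark}

We can also treat initializations one at a time. The lattice SHE $dX_t=-LX_t\,dt+\sqrt2\,dB_t$ started from $h$ has at time $t$ the explicit law
\[
\sQ_t^h=\cN\big(e^{-tL}h,\ (I-e^{-2tL})L^{-1}\big).
\]
Put $\dshe(t,h)=\|\sQ_t^h-\mu\|_\tv$ and $S_t(h)=\cE(e^{-tL}h)$.

\begin{theorem}\label{thm:each}
Fix $d\ge1$, let $g_n\in\R^{\Lambda_n}$, and let $T_n=\inf\{t\ge0:S_t(g_n)\le1\}$.
\begin{enumerate}
\item[(a)] If $\cE(g_n)=o(n^{d+2})$, then $\sup_{t\ge0}|\dtv(t,g_n)-\dshe(t,g_n)|\to0$.
\item[(b)] The same holds if $\cE(g_n)=O(n^{d+2})$ and $T_n/n^2\to\infty$. In that case the dynamics started from $g_n$ has cutoff at $T_n$ with window $n^2$.
\item[(c)] From the flat surface, for every $s>0$,
\[
\dtv(sn^2,0)\longrightarrow\Psi(s):=\Big\|\bigotimes_{k\in\{1,2,\dots\}^d}\cN\big(0,1-e^{-\pi^2|k|^2s/d}\big)-\bigotimes_{k\in\{1,2,\dots\}^d}\cN(0,1)\Big\|_\tv .
\]
We have $0<\Psi(s)<1$ and $\Psi(s)\to0$ as $s\to\infty$. Thus the mixing time from the flat surface is $O(n^2)$, and there is no cutoff.
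\end{enumerate}
\end{theorem}

Since $\cE(h)\le2n^d\|h\|_\infty^2$, part (a) applies whenever $\|g_n\|_\infty=o(n)$. The exponent $d+2$ in (a) cannot be increased; see Remark~\ref{rem:spike}. Part (c) confirms the behavior predicted in \cite[Remark 1.3]{GG}.

Our method requires neither a lattice nor a sign condition on the entries of $L$.

\begin{theorem}\label{thm:universal}
Consider any sequence of matrices $L$ as above, and numbers $r\ge N$ such that $r\to\infty$ and $\lambda\log r\to0$. For every $s\in\R$,
\[
\sup_{\cE(h)\le r}\dtv\Big(\frac{\log r}{2\lambda}+\frac s\lambda,\,h\Big)\longrightarrow\erf\Big(\frac{e^{-s}}{2\sqrt2}\Big).
\]
The limit is attained along the eigenvectors of energy $r$ with eigenvalue $\lambda$.
\end{theorem}

A sample from $\mu$ has mean energy $N$, so the condition $r\ge N$ asks that the initializations reach the equilibrium scale. The condition $\lambda\log r\to0$ cannot be omitted; see Remark~\ref{rem:two}.

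Our last result concerns a surface that is not Gaussian. Let $\mu^+$ be the DGFF on $\Lambda_n$ conditioned to be non-negative at every site.

\begin{theorem}\label{thm:floor}
Fix $d\ge2$. The heat-bath Glauber dynamics for $\mu^+$, with initializations in $[0,n]^{\Lambda_n}$, has cutoff with window $n^2$. For every $\epsilon\in(0,1)$,
\[
\frac2{\pi^2}n^2\log n-O(n^2\log\log n)\le\tmix(\epsilon)\le\frac d{\pi^2}n^2\log n+O(n^2).
\]
In particular, for $d=2$ the cutoff is at $(\frac2{\pi^2}+o(1))n^2\log n$.
\end{theorem}

The bound on the window holds for general convex single-site potentials; see Proposition~\ref{prop:window}.

\subsection{Related work}

For one-dimensional interfaces, Wilson \cite{Wil} found the order of the mixing time. Lacoin proved cutoff for the exclusion process on a segment \cite{Lac1} and found the profile on the circle \cite{Lac2}. Caputo, Labb\'e and Lacoin \cite{CLL} proved cutoff for one-dimensional gradient models with convex potential. The proof in \cite{GG} for $d=2$ uses a two-stage coupling, and \cite[Remark 1.7]{GG} explains why that coupling does not give the sharp time for $d\ge3$.

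The closest earlier result is that of Bristiel \cite[Theorems 1 and 2]{Bri}. He obtains the profile of Theorem~\ref{thm:universal} for the DGFF on a weighted graph, with the supremum restricted to \emph{superharmonic} functions of energy $r$. He assumes that $r$ is at least the number of sites and their total weight, and that $\lambda^{-1}\log^2(1/\lambda)\ll r\ll e^{1/\sqrt\lambda}$. The ground state of a graph is superharmonic, so Theorem~\ref{thm:universal} contains this statement. It extends it to all initializations, to all Gaussian measures, and to a wider range of $r$. Note that energy alone does not locate the cutoff in Theorem~\ref{thm:main}. The constant surface of height $n$ has energy of order $n^{d+1}$, which only yields the upper bound $\frac{d+1}{\pi^2}n^2\log n$.

For Gibbs samplers of log-concave measures, Ascolani, Lavenant and Zanella \cite{ALZ} proved entropy contraction at a rate given by the condition number. Pedrotti and Salez proved cutoff criteria for log-concave Langevin dynamics and the proximal sampler \cite{PS1}, and in terms of a local Poincar\'e constant \cite{PS2}. With a floor, cutoff is known for one-dimensional lattice paths \cite{Yang}, while the low-temperature two-dimensional solid-on-solid model mixes exponentially slowly \cite{CLMST}. We know of no earlier cutoff result for a surface above a floor in dimension $d\ge2$.

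\subsection{Idea of the proof}

\subsubsection{A renewal equation}
As in \cite{GG}, we condition on the clocks. The surface is then Gaussian, and its mean $m_t$ evolves by asynchronous averaging. The difficulty identified in \cite[Remark 1.6]{GG} is that the clocks create small oscillations in $m_t$, which might carry a large energy.

The oscillations are created at rate $\|Lm_t\|^2$, and they feed back into that same quantity. This leads to a renewal equation for $\E\|Lm_t\|^2$. Because $L$ has unit diagonal, its kernel has total mass exactly $\frac12$ at every site. The feedback is therefore subcritical, whatever the geometry and the initialization. Martingale and renewal identities of this kind were used on the torus by Banerjee and Burdzy \cite{BB} for the smoothing process, and by Sau \cite{Sau} for the averaging process. In our setting the kernel depends on the site, and we need the exact decay rate $2\lambda$. We handle both points with a single weight function. Applying the resulting bound to a basis of initializations also controls the conditional covariance.

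\subsubsection{The floor}
Here we follow the scheme of \cite{PS1}: a positive overlap with equilibrium gives a transport bound, which a smoothing estimate converts into a total variation bound. By monotonicity, the first step only needs a variance bound for the volume under the surface. For the second step we adapt to heat-bath updates the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW}; see also \cite{AC} for discrete time.

\subsection{Related questions}

For $d\ge3$, Theorem~\ref{thm:floor} proves cutoff but does not identify its location. Our methods also do not cover gradient models with a non-quadratic interaction, since their discrepancies are not dominated by a symmetric linear evolution.

\section{A Gaussian mixture representation of the evolution}\label{sec:mixture}

In this section we reduce the comparison of $\sP_t^h$ and $\sQ_t^h$ to a second moment estimate. Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_\hs$ is the Hilbert--Schmidt norm, and $(e_x)$ is the standard basis. The eigenvalues of $L$ are $\lambda=\lambda_1\le\dots\le\lambda_N$, with orthonormal eigenvectors $\varphi_1,\dots,\varphi_N$.

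A ring at $x$ acts on the conditional mean by the matrix $I-e_xe_x^{\mathsf T}L$. Let $H_t$ be the product of these matrices over all rings up to time $t$, with later rings on the left, and let
\[
K_t=L^{1/2}H_tL^{-1/2}.
\]
The vector $u_x=L^{1/2}e_x$ has norm one, and $K_t$ is a product of the orthogonal projections $I-u_xu_x^{\mathsf T}$. Hence $\|K_t\|\le1$, that is, $\cE(H_th)\le\cE(h)$. The next lemma is a form of \cite[Propositions 3.1 and 3.2]{GG}.

\begin{lemma}\label{lem:quenched}
Given the clocks, $L^{1/2}h_t$ has law $\cN(L^{1/2}H_th,\ I-K_tK_t^{\mathsf T})$.
\end{lemma}

\begin{proof}
By linearity $h_t=H_th+\xi_t$, where given the clocks $\xi_t$ is a centered Gaussian vector that does not depend on $h$. Every update preserves $\mu$. Taking $h\sim\mu$ independent of the dynamics therefore gives $L^{-1}=H_tL^{-1}H_t^{\mathsf T}+\operatorname{Cov}(\xi_t\mid\text{clocks})$.
\end{proof}

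\begin{fact}\label{fact:gauss}
If $\Sigma$ is positive semidefinite and $\bar\Sigma$ is positive definite, then
\[
\|\cN(m,\Sigma)-\cN(\bar m,\bar\Sigma)\|_\tv\le\|\bar\Sigma^{-1/2}(m-\bar m)\|+2\|\bar\Sigma^{-1/2}\Sigma\bar\Sigma^{-1/2}-I\|_\hs .
\]
\end{fact}

\begin{proof}
We may assume that the last norm is at most $\frac12$, so that the eigenvalues $\rho_i$ of the matrix inside it lie in $[-\frac12,\frac12]$. The relative entropy is $\frac12\|\bar\Sigma^{-1/2}(m-\bar m)\|^2+\frac12\sum_i(\rho_i-\log(1+\rho_i))$, and $\rho_i-\log(1+\rho_i)\le\rho_i^2$. Now apply Pinsker's inequality.
\end{proof}

The image of $\sQ_t^h$ under $L^{1/2}$ has covariance $I-e^{-2tL}\preceq I$, and its mean has squared norm $S_t(h)$. Recall that $\|\cN(m,I)-\cN(0,I)\|_\tv=\erf(\|m\|/\sqrt8)$. Testing on the half-space that bisects the two means, and using Fact~\ref{fact:gauss} for the upper bound, we get
\begin{equation}\label{eq:she}
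0\le\dshe(t,h)-\erf\big(\sqrt{S_t(h)/8}\big)\le2\big(\tr e^{-4tL}\big)^{1/2}.
\end{equation}

The quantity to be estimated is
\[
\cR_t(h)=\E\,\cE\big(H_th-e^{-tL}h\big).
\]

\begin{lemma}\label{lem:reduction}
For every $\theta>0$ there is $C=C(\theta)$ such that, whenever $\lambda t\ge\theta$,
\[
\|\sP_t^h-\sQ_t^h\|_\tv^2\le C\Big(\cR_t(h)+\sum_{i=1}^N\cR_t\big(\lambda_i^{-1/2}\varphi_i\big)\Big).
\]
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:gauss} conditionally on the clocks, with $\Sigma=I-K_tK_t^{\mathsf T}$ and $\bar\Sigma=I-e^{-2tL}\succeq(1-e^{-2\theta})I$. Both $K_t$ and $e^{-tL}$ are contractions, so $\|\Sigma-\bar\Sigma\|_\hs\le2\|K_t-e^{-tL}\|_\hs$. Moreover $\E\|K_t-e^{-tL}\|_\hs^2=\sum_i\cR_t(\lambda_i^{-1/2}\varphi_i)$. The lemma follows from convexity of the total variation distance and Jensen's inequality.
\end{proof}

\section{Concentration of the mean process}\label{sec:mean}

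For $x\in V$ let $\nu_x=\sum_i\varphi_i(x)^2\delta_{\lambda_i}$. This is a probability measure on $[\lambda,\infty)$ with mean $L(x,x)=1$. We assume that for some $A\ge1$ and $\alpha\ge0$,
\begin{equation}\label{eq:dimension}
\nu_x([0,z])\le Az^\alpha\qquad\text{for all }x\in V,\ z>0 .
\end{equation}
This always holds with $A=1$ and $\alpha=0$. On $\Lambda_n$ it holds with $\alpha=d/2$ and $A=A(d)$, by Fact~\ref{fact:box}. The main estimate of the paper is the following.

\begin{proposition}\label{prop:main}
Assume \eqref{eq:dimension} and fix $\theta>0$. There are $c,C>0$, depending only on $A,\alpha,\theta$, such that if $\lambda\le c$ and $\theta/\lambda\le t\le c\lambda^{-2-\alpha}$, then for every $h$,
\[
\cR_t(h)\le C\lambda^{1/3}S_t(h)+C\lambda^{1+\alpha}e^{-2\lambda t}\big(\cE(h)+\lambda^2t\|h\|^2\big).
\]
\end{proposition}

Combining it with Lemma~\ref{lem:reduction} gives the comparison with the SHE.

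\begin{corollary}\label{cor:compare}
Under the same assumptions,
\begin{multline*}
\|\sP_t^h-\sQ_t^h\|_\tv^2\le C\lambda^{1/3}\big(S_t(h)+\tr e^{-2tL}\big)\\
+C\lambda^{1+\alpha}e^{-2\lambda t}\big(\cE(h)+\lambda^2t\|h\|^2+(1+\lambda t)N\big).
\end{multline*}
\end{corollary}

\subsection{The renewal equation}

Fix $h$ and let $m_t=H_th$. Define
\begin{align*}
D_x(t)&=\E\big[(Lm_t)(x)^2\big], & F(t)&=\|Le^{-tL}h\|^2,\\
k_x(u)&=\int\kappa e^{-2\kappa u}\,\nu_x(d\kappa), & q_x(u)&=\int\kappa^2e^{-2\kappa u}\,\nu_x(d\kappa),
\end{align*}
and $D=\sum_xD_x$. Write $(f*g)(t)=\int_0^tf(u)g(t-u)\,du$. Notice that $\int_0^\infty q_x=\frac12$ for every $x$.

\begin{lemma}\label{lem:renewal}
We have $\cR_t(h)=\sum_x(k_x*D_x)(t)$ and $D=F+\sum_xq_x*D_x$.
\end{lemma}

\begin{proof}
Let $M_x(t)$ be the number of rings at $x$ up to time $t$, minus $t$. Then
\[
dm_t=-Lm_t\,dt-\sum_x(Lm_{t-})(x)\,e_x\,dM_x(t),
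\]
and hence
\[
m_t=e^{-tL}h-\sum_x\int_0^t(Lm_{s-})(x)\,e^{-(t-s)L}e_x\,dM_x(s).
\]
The integrands are bounded, since $\cE(m_s)\le\cE(h)$. The $M_x$ are orthogonal martingales with $\langle M_x\rangle_t=t$. Apply $L^{1/2}$, respectively $L$, and use the It\^o isometry together with $\|L^{1/2}e^{-uL}e_x\|^2=k_x(u)$ and $\|Le^{-uL}e_x\|^2=q_x(u)$.
\end{proof}

\subsection{A weight adapted to all sites}

For a constant $u_0\ge1$ to be chosen, let
\[
\omega_0(u)=(u_0+u)^{-1-\alpha},\qquad\omega=\omega_0+\lambda^{1+\alpha},\qquad w(u)=e^{-2\lambda u}\omega(u).
\]

\begin{lemma}\label{lem:weight}
There are $u_0,c,C$, depending only on $A,\alpha$, such that if $\lambda\le c$ and $u\le c\lambda^{-2-\alpha}$, then for all $x$,
\[
k_x(u)\le Cw(u)\qquad\text{and}\qquad(q_x*w)(u)\le\tfrac9{10}w(u).
\]
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$ and $v>0$. Splitting at $\kappa=4\lambda$ and using \eqref{eq:dimension},
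\begin{equation}\label{eq:kernel}
\int\kappa^je^{-2(\kappa-\lambda)v}\,d\nu_x\le A(4\lambda)^{j+\alpha}+\int\kappa^je^{-\kappa v}\,d\nu_x\le C\big(\lambda^{j+\alpha}+v^{-j-\alpha}\big).
\end{equation}
For the last step, apply \eqref{eq:dimension} on each interval $[i/v,(i+1)/v)$ and sum over $i\ge0$. We also have $e^{2\lambda u}k_x(u)\le\int\kappa\,d\nu_x=1$. Together with the case $j=1$ of \eqref{eq:kernel}, this gives the first claim for any fixed $u_0$.

Let $\tilde q(v)=e^{2\lambda v}q_x(v)$. The second claim says that $(\tilde q*\omega)(u)\le\frac9{10}\omega(u)$. For small $c$,
\[
\int_0^u\tilde q\le\int_{\kappa>4\lambda}\frac{\kappa^2}{2(\kappa-\lambda)}\,d\nu_x+A(4\lambda)^{2+\alpha}u\le\frac23+4^{2+\alpha}Ac\le\frac7{10},
\]
where we used that $\nu_x$ has mean one. Define $\beta\in(0,1)$ by $(1-\beta)^{-1-\alpha}=\frac87$. If $v\le\beta(u_0+u)$, then $\omega_0(u-v)\le\frac87\omega_0(u)$. For larger $v$ we bound $\tilde q(v)$ by \eqref{eq:kernel}, and use $\int_0^u\omega_0\le\log(1+u/u_0)$. Thus
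\[
(\tilde q*\omega)(u)\le\tfrac7{10}\lambda^{1+\alpha}+\tfrac45\omega_0(u)+C'\big((u_0+u)^{-2-\alpha}+\lambda^{2+\alpha}\big)\log(1+u/u_0),
\]
where $C'$ does not depend on $u_0$. The last term is at most
\[
\frac{C'}{u_0}\,\omega_0(u)+C'\lambda\log(1+\lambda^{-2-\alpha})\,\lambda^{1+\alpha}.
\]
This is at most $\frac1{10}\omega(u)$ if $u_0$ is large and $c$ is small.
\end{proof}

\subsection{Establishing Proposition~\ref{prop:main}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Convolve the second identity of Lemma~\ref{lem:renewal} with $w$. By Lemma~\ref{lem:weight},
\[
(w*D)(t)\le(w*F)(t)+\tfrac9{10}(w*D)(t).
\]
All these terms are finite. The first identity then gives $\cR_t(h)\le C(w*D)(t)\le10C(w*F)(t)$.

Now $F(s)=\sum_i\lambda_i^2e^{-2\lambda_is}\langle h,\varphi_i\rangle^2$. It therefore suffices to show, for every $\kappa\ge\lambda$ and with $\sigma=\kappa-\lambda$, that
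\begin{equation}\label{eq:mode}
\kappa\int_0^t\omega(u)e^{-2\sigma(t-u)}\,du\le C\lambda^{1/3}e^{-2\sigma t}+C\lambda^{1+\alpha}\Big(1+\frac{\lambda^2t}\kappa\Big).
\end{equation}
Indeed, the proposition follows on taking $\kappa=\lambda_i$, multiplying by $\lambda_ie^{-2\lambda t}\langle h,\varphi_i\rangle^2$, and summing over $i$.

Since $t\ge\theta/\lambda$, we have $\omega(u)\le C\lambda^{1+\alpha}+\omega_0(u)\one\{u\le t/2\}$. The constant term contributes at most $C\lambda^{1+\alpha}\kappa\min\{t,\frac1{2\sigma}\}$. If $\kappa\ge2\lambda$ then $\frac\kappa{2\sigma}\le1$, and otherwise $\kappa t\le4\lambda^2t/\kappa$. So this contribution satisfies \eqref{eq:mode}. It remains to bound
\[
J=\kappa\int_0^{t/2}\omega_0(u)e^{-2\sigma(t-u)}\,du .
\]

Suppose first that $\kappa\ge\sqrt\lambda$. Then $2\sigma\ge\kappa$, and $\omega_0\le1$ gives
\[
J\le e^{-\kappa t/2}\le e^{-\theta/(2\sqrt\lambda)}\le C\lambda^{1+\alpha}.
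\]

Suppose now that $\kappa<\sqrt\lambda$. The range $\sigma u\le1$ contributes at most
\[
e^2\kappa\log(1+t)\,e^{-2\sigma t}\le C\lambda^{1/3}e^{-2\sigma t}.
\]
On the range $\sigma u>1$ we have $\omega_0(u)\le\sigma^{1+\alpha}$, so it contributes at most
\[
\kappa\sigma^\alpha e^{-\sigma t}=(\sigma^{1+\alpha}+\lambda\sigma^\alpha)e^{-\sigma t}\le C(t^{-1-\alpha}+\lambda t^{-\alpha})\le C\lambda^{1+\alpha}.
\]
This proves \eqref{eq:mode}.
\end{proof}

\section{Proofs of the cutoff profiles}\label{sec:profiles}

\subsection{General Gaussian measures}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $t=(\frac12\log r+s)/\lambda$, so that $e^{-2\lambda t}=e^{-2s}/r$. We have $\lambda\to0$, $\lambda t\to\infty$ and $\lambda^2t\to0$, so Corollary~\ref{cor:compare} applies with $A=1$ and $\alpha=0$.

If $\cE(h)\le r$, then $S_t(h)\le e^{-2s}$, with equality for $h=\sqrt{r/\lambda}\,\varphi_1$. Moreover $\lambda\|h\|^2\le r$. Since $N\le r$, we also have $\tr e^{-2tL}\le e^{-2s}$ and $\tr e^{-4tL}\le e^{-4s}/r$. Hence, uniformly in such $h$,
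\[
\|\sP_t^h-\sQ_t^h\|_\tv^2\le Ce^{-2s}\big(\lambda^{1/3}+\lambda+\lambda^2t\big)\longrightarrow0,
\]
and the theorem follows from \eqref{eq:she}.
\end{proof}

\begin{remark}\label{rem:two}
Take $N=2$ with off-diagonal entries $-(1-\lambda)$, and let $\lambda\to0$ and $\lambda\log r\to\infty$. Then $\|K_t\|\le(1-\lambda)^k$, where $k$ counts the rings whose site differs from that of the previous ring. The variable $k+1$ dominates a Poisson variable of mean $t$. At $t=\frac{\log r}{2\lambda}$ we obtain $\sqrt r\,\|K_t\|\le\exp(-\lambda^2t/2+O_{\mathbb P}(\lambda\sqrt t))$, which tends to zero in probability. By Lemma~\ref{lem:quenched} and Fact~\ref{fact:gauss} the dynamics has already mixed at this time, so the conclusion of Theorem~\ref{thm:universal} fails.
\end{remark}

\subsection{The worst case on the lattice}

From now on $V=\Lambda_n$, constants may depend on $d$, and $n$ is large. Take $\alpha=d/2$ in Corollary~\ref{cor:compare}. By Fact~\ref{fact:box}, for each $\theta>0$ and all $\theta n^2\le t\le cn^{d+4}$,
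\begin{equation}\label{eq:boxcompare}
\|\sP_t^h-\sQ_t^h\|_\tv^2\le Cn^{-2/3}\big(1+S_t(h)\big)+Cn^{-d-2}e^{-2\lambda t}\big(\cE(h)+\lambda^2t\|h\|^2\big),
\end{equation}
where $c,C$ depend on $d$ and $\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=t_\star+sn^2$. Then $t/n^2\to\infty$, $t=o(n^{d+4})$, and
\[
e^{-2\lambda t}=(1+o(1))\,e^{-\pi^2s}a_n^{-2}n^{2-d}.
\]
If $\|h\|_\infty\le a_n$, then $\|h\|^2\le a_n^2n^d$ and $\cE(h)\le2a_n^2n^d$. The function $\kappa\mapsto\kappa e^{-2\kappa t}$ is decreasing on $[\lambda,\infty)$, so
\[
0\le S_t(h)-\lambda e^{-2\lambda t}\langle h,\varphi_1\rangle^2\le\lambda_2e^{-2\lambda_2t}\|h\|^2=O\big(e^{-2(\lambda_2-\lambda)t}\big)=o(1).
\]
Since $\varphi_1>0$, the maximum of $\langle h,\varphi_1\rangle^2$ is attained at $h\equiv a_n$. By Fact~\ref{fact:box},
\[
\sup_{\|h\|_\infty\le a_n}S_t(h)\longrightarrow\frac{\pi^2}2\Big(\frac8{\pi^2}\Big)^de^{-\pi^2s}.
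\]
The right side of \eqref{eq:boxcompare} is therefore $O(n^{-2/3}+n^{-d}+tn^{-d-4})=o(1)$, uniformly in $h$. Finally $\tr e^{-4tL}\to0$, and \eqref{eq:she} gives the stated limit.
\end{proof}

\subsection{Individual initializations}

\begin{proof}[Proof of Theorem~\ref{thm:each}]
Both $\dtv(\cdot,g_n)$ and $\dshe(\cdot,g_n)$ are non-increasing. The latter is continuous on $(0,\infty)$ and decreases from $1$ to $0$. Fix $\epsilon\in(0,1)$ and choose $\tau_n$ with $\dshe(\tau_n,g_n)=1-\epsilon$.

By \eqref{eq:she}, $S_{\tau_n}(g_n)\le C(\epsilon)$. Also $\tau_n\ge\theta n^2$ for some $\theta=\theta(\epsilon)>0$. Indeed, $\sqrt\lambda\langle\cdot,\varphi_1\rangle$ is standard Gaussian under $\mu$, and is Gaussian with variance $1-e^{-2\lambda t}$ under $\sQ_t^{g_n}$; these laws are nearly singular when $\lambda t$ is small. Under the assumptions of (a) or (b), \eqref{eq:she} also gives $\dshe(n^3,g_n)\to0$.

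Now use \eqref{eq:boxcompare}, together with $\lambda\|h\|^2\le\cE(h)$ and $(1+\lambda t)e^{-\lambda t}\le1$. We obtain
\[
\sup_{\tau_n\le t\le n^3}\|\sP_t^{g_n}-\sQ_t^{g_n}\|_\tv^2\le Cn^{-2/3}+Cn^{-d-2}\cE(g_n)e^{-\lambda\tau_n}.
\]
In case (a) this tends to zero. In case (b), the inequality $S_{t+u}\le e^{-2\lambda u}S_t$ shows that $T_n\le\tau_n+O(n^2)$. Hence $\lambda\tau_n\to\infty$, and the bound again tends to zero. By monotonicity, both distances are at least $1-\epsilon-o(1)$ before time $\tau_n$, and both are $o(1)$ after time $n^3$. Letting $\epsilon\to0$ proves the uniform convergence.

In case (b) we have $S_{T_n+u}(g_n)\le e^{-2\lambda u}$ and $S_{T_n-u}(g_n)\ge e^{2\lambda u}$ for $0\le u\le T_n$. The cutoff follows from \eqref{eq:she} and Fact~\ref{fact:box}.

For (c), part (a) reduces the problem to $\dshe(sn^2,0)$. This is the distance between $\bigotimes_k\cN(0,1-e^{-2sn^2\lambda_k})$ and the standard Gaussian measure, where the eigenvalues are indexed as in the appendix. For each $k$ we have $2n^2\lambda_k\to\pi^2|k|^2/d$. Since $n^2\lambda_k\ge2|k|^2/d$, Fact~\ref{fact:gauss} shows that the factors with $|k|>R$ change the distance by an amount that vanishes as $R\to\infty$, uniformly in $n$. The same holds for the infinite product, and the convergence follows.

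Fact~\ref{fact:gauss} also gives $\Psi(s)\to0$ as $s\to\infty$. The first factor shows that $\Psi(s)>0$. The two product measures are equivalent by Kakutani's theorem, so $\Psi(s)<1$.
\end{proof}

\begin{remark}\label{rem:spike}
Let $x$ be a central site and let $g_n=b_ne_x$, where $\cE(g_n)=b_n^2\gg n^{d+2}$. For fixed $s>0$ we have $S_{sn^2}(g_n)\ge\lambda e^{-2\lambda sn^2}b_n^2\varphi_1(x)^2\to\infty$, so $\dshe(sn^2,g_n)\to1$. However, with probability $\frac1{2d+1}$ the site $x$ rings before all its neighbors. The chain then coalesces with the chain started from $0$ and driven by the same randomness. Thus $\limsup_n\dtv(sn^2,g_n)\le\frac{2d}{2d+1}+\Psi(s)$, which is less than $1$ for large $s$.
\end{remark}

\section{Cutoff above a hard floor}\label{sec:floor}

We work in a more general setting. For $x\in\Lambda_n$ let $W_x:\R\to(-\infty,\infty]$ be convex, lower semicontinuous, and finite on some interval of positive length. Let
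\[
U(h)=\tfrac12\cE(h)+\sum_xW_x(h(x)),\qquad\mu^W(dh)\propto e^{-U(h)}dh .
\]
A heat-bath update at $x$ draws the new height from $\gamma_{x,b}$ with $b=(Ph)(x)$, where
\[
\gamma_{x,b}(dz)\propto\exp\big(-\tfrac12(z-b)^2-W_x(z)\big)\,dz .
\]
In this section $\sP_t^h$, $\dtv$ and $\tmix$ refer to this dynamics and to $\mu^W$. The matrix $H_t$ is the same as before; on the lattice it has non-negative entries.

\begin{proposition}\label{prop:window}
Fix $d\ge1$ and $B>0$. Let $h^-\le h^+$ satisfy $U(h^\pm)-\min U\le Bn^{d+2}$, and suppose that $\Omega=\{h:h^-\le h\le h^+\}$ has $\mu^W(\Omega)\to1$. Then for every $\epsilon\in(0,\frac12)$ and all large $n$, the mixing time from $\Omega$ satisfies
\[
\tmix(\epsilon)-\tmix(1-\epsilon)\le C(d,B,\epsilon)\,n^2 .
\]
\end{proposition}

\subsection{The quantile coupling}

Let $f_x(b,\cdot):(0,1)\to\R$ be the quantile function of $\gamma_{x,b}$.

\begin{lemma}\label{lem:quantile}
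For $b\le b'$ we have $0\le f_x(b',\cdot)-f_x(b,\cdot)\le b'-b$. For all $b,b'$, the relative entropy of $\gamma_{x,b}$ with respect to $\gamma_{x,b'}$ is at most $\frac12(b-b')^2$.
\end{lemma}

\begin{proof}
The laws $\gamma_{x,b}$ form an exponential family, so they increase with $b$ in the likelihood ratio order. The law of $z-b$ under $\gamma_{x,b}$ has density proportional to $\exp(-y^2/2-W_x(y+b))$. By convexity of $W_x$, it decreases with $b$ in the same order. This proves the first claim. In particular the mean of $\gamma_{x,b}$ is $1$-Lipschitz in $b$. The log-partition function of the family therefore has second derivative at most one, which gives the second claim.
\end{proof}

Couple the chains from all initializations by using the same clocks and the same uniform variables in $f_x$. By Lemma~\ref{lem:quantile} and induction on the rings, this coupling preserves order, and
\begin{equation}\label{eq:dominate}
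|h_t-h_t'|\le H_t|h_0-h_0'|\qquad\text{pointwise.}
\end{equation}

\begin{lemma}\label{lem:contract}
For every $v\in\R^{\Lambda_n}$ and $t\ge0$, we have $\E\|H_tv\|^2\le e^{-(2\lambda-\lambda^2)t}\|v\|^2$. For $t\ge n^2$, we have $\E\|H_tv\|\le Cn^{-d/2}e^{-\lambda t/2}\|v\|_1$.
\end{lemma}

\begin{proof}
With $m_t=H_tv$, we have $\frac d{dt}\E\|m_t\|^2=\E\|Pm_t\|^2-\E\|m_t\|^2$, and $\|P\|=1-\lambda$. This gives the first bound. At $t=n^2$, \eqref{eq:kernel} and Proposition~\ref{prop:main} give
\[
\lambda\,\E\|H_te_x\|^2\le\E\,\cE(H_te_x)=k_x(t)+\cR_t(e_x)\le Cn^{-d-2}.
\]
The triangle inequality yields the second bound at $t=n^2$. The first bound and the Markov property extend it to later times.
\end{proof}

\subsection{From Euclidean distance to total variation}

\begin{lemma}\label{lem:smoothing}
For all $h,h'$ and $\tau\ge3$,
\[
\|\sP_{2\tau}^h-\sP_{2\tau}^{h'}\|_\tv\le\sqrt{2/\tau}\,\|h-h'\|+Ne^{-\tau}.
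\]
\end{lemma}

\begin{proof}
Let $\eta_s=3/(\tau-s)$ for $s\le\tau-3$, and $\eta_s=1$ afterwards. Let $X$ be the dynamics started from $h$. Let $Y$ start from $h'$ and use the same clocks and uniform variables, except that an update at $x$ at time $s$ uses the parameter
\[
b=(PY_{s-})(x)+\eta_s(P\delta_{s-})(x),\qquad\text{where }\delta=X-Y .
\]
By Lemma~\ref{lem:quantile}, after this update $|\delta_s(x)|\le(1-\eta_s)|(P\delta_{s-})(x)|$. In particular, every update after time $\tau$ makes $X$ and $Y$ agree at the updated site. Hence $\mathbb P(X_{2\tau}\ne Y_{2\tau})\le Ne^{-\tau}$.

Since $\|P\|\le1$, the function $G(s)=\E\|\delta_s\|^2$ satisfies $G'\le((1-\eta_s)^2-1)G\le-\eta_sG$. Thus $G(s)\le G(0)(1-s/\tau)^3$ up to time $\tau-3$, and afterwards $G$ decays at rate one. Therefore
\[
\int_0^\infty\eta_s^2G(s)\,ds\le G(0)\Big(\frac9{2\tau}+\frac{27}{\tau^3}\Big)\le\frac{8G(0)}\tau .
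\]

Condition on the clocks. Given the past of $(X,Y)$, the next height written by $Y$ has law $\gamma_{x,b}$. The unmodified dynamics would use $\gamma_{x,(PY)(x)}$, which depends only on the past of $Y$. We apply the chain rule and convexity of relative entropy, together with Lemma~\ref{lem:quantile}, and then average over the clocks. It follows that the relative entropy of the law of $Y_{2\tau}$ with respect to $\sP_{2\tau}^{h'}$ is at most
\[
\frac12\int_0^{2\tau}\eta_s^2\,\E\|P\delta_s\|^2\,ds\le\frac4\tau\|h-h'\|^2 .
\]
Pinsker's inequality and the triangle inequality complete the proof.
\end{proof}

\subsection{Fluctuations of the volume}

Let $\cV(h)=\sum_xh(x)$.

\begin{lemma}\label{lem:variance}
If $U(h_0)-\min U\le Bn^{d+2}$, then $\var\cV(h_t)\le C(d,B)\,n^{d+2}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We first control the jumps of the chain by its dissipation of $U$. Fix $h$ with $U(h)<\infty$ and a site $x$. Let $\psi(z)$ be the value of $U$ when $h(x)$ is replaced by $z$, minus its minimum over $z$, and let $z_*$ be the minimizer. Put $\Delta_x(h)=\psi(h(x))$ and $\Delta=\sum_x\Delta_x$.

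For $\beta\in(0,1)$, convexity gives $\psi(z_*+\beta(z-z_*))\le\beta\psi(z)$, and so $\int e^{-\beta\psi}\le\beta^{-1}\int e^{-\psi}$. The updated height $Z$ has density proportional to $e^{-\psi}$. Hence $\E e^{(1-\beta)\psi(Z)}\le1/\beta$, and Jensen's inequality with $\beta\uparrow1$ gives $\E\psi(Z)\le1$. Since $\psi(z)\ge\frac12(z-z_*)^2$, we also have $\E(Z-h(x))^2\le4\Delta_x(h)+4$.

Let $\cU(s)=\E U(h_s)-\min U$, and let $J(s)$ be the expected sum over $x$ of the squared jump that an update at $x$ at time $s$ would make. Each update increases $U$ by at most one in expectation, and $U$ grows at least quadratically, so these quantities are finite. The preceding bounds give
\begin{equation}\label{eq:dissipation}
\cU'(s)\le N-\E\Delta(h_s),\qquad J(s)\le4\,\E\Delta(h_s)+4N\le8N-4\,\cU'(s).
\end{equation}

Next we use a standard inequality from the analysis of coordinate descent \cite{RT}. Let $h_*$ minimize $U$ and let $v=h_*-h$. By convexity of $W_x$,
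\begin{align*}
-\Delta(h)&\le\sum_x\big[U(h+\lambda v(x)e_x)-U(h)\big]\\
&\le\lambda\big[U(h_*)-U(h)-\tfrac12\cE(v)\big]+\tfrac12\lambda^2\|v\|^2\le-\lambda\big(U(h)-\min U\big).
\end{align*}
Thus $\cU'\le N-\lambda\,\cU$, and $0\le\cU\le\cU(0)+N/\lambda$. Integrating the second bound of \eqref{eq:dissipation} by parts, we get
\begin{equation}\label{eq:J}
\int_0^te^{-2\lambda(t-s)}J(s)\,ds\le\frac{4N}\lambda+4\sup_s\cU(s)\le C(d,B)\,n^{d+2}.
\end{equation}

Finally, let $\Phi_u(h)$ be the mean of $\cV$ under $\sP_u^h$. By \eqref{eq:dominate}, the identity $\E H_u=e^{-uL}$, and Fact~\ref{fact:box},
\[
|\Phi_u(h)-\Phi_u(h')|\le\big\langle e^{-uL}\one,\,|h-h'|\big\rangle\le Ce^{-\lambda u}\|h-h'\|_1 .
\]
The martingale $(\Phi_{t-s}(h_s))_{s\le t}$ ends at $\cV(h_t)$, and its variance is the expected sum of its squared jumps. This is at most a constant times the left side of \eqref{eq:J}.
\end{proof}

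\subsection{The cutoff window}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Let $t>\tmix(1-\epsilon)$. Then there is a probability measure $\rho$ with $\epsilon\rho\le\sP_t^{h^+}$ and $\epsilon\rho\le\mu^W$. By Cauchy--Schwarz, the mean of $\cV$ under each of these two measures is within $\epsilon^{-1/2}$ standard deviations of its mean under $\rho$. The same argument applies to $h^-$.

Lemma~\ref{lem:variance} bounds the variances under $\sP_t^{h^\pm}$. Since $U-\frac12\cE$ is convex, the Brascamp--Lieb inequality \cite{BL} gives $\var_{\mu^W}\cV\le\langle\one,L^{-1}\one\rangle\le N/\lambda$. By monotonicity of the coupling, for all $h,h'\in\Omega$,
\[
\E\|h_t-h_t'\|_1\le\E\cV(h_t^+)-\E\cV(h_t^-)\le C\epsilon^{-1/2}n^{d/2+1}.
\]
For $s\ge n^2$, \eqref{eq:dominate} and Lemma~\ref{lem:contract} now give $\E\|h_{t+s}-h'_{t+s}\|\le C\epsilon^{-1/2}ne^{-\lambda s/2}$. Apply Lemma~\ref{lem:smoothing} with $\tau=n^2$, and average over $h'\sim\mu^W$. This yields
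\[
\sup_{h\in\Omega}\dtv(t+s+2n^2,h)\le C\epsilon^{-1/2}e^{-\lambda s/2}+Ne^{-n^2}+\mu^W(\Omega^c).
\]
The right side is at most $\epsilon$ when $s$ is a large multiple of $n^2$ and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
Take $W_x=0$ on $[0,\infty)$ and $W_x=\infty$ elsewhere, so that $\mu^W=\mu^+$. Let $h^-\equiv0$ and $h^+\equiv n$. Then $U(h^\pm)-\min U\le n^{d+2}$.

We first recall the standard bound on the height under $\mu^+$. By Fact~\ref{fact:box} and a union bound, there is $\ell=O(\log n)$ with $\mu(\|h\|_\infty\le\ell)\to1$. Consider the law of $h+\ell$, where $h\sim\mu$, conditioned to be non-negative. This is the measure with a floor and boundary condition $\ell$. Its heat-bath updates use larger parameters $b$, so it stochastically dominates $\mu^+$: couple the two dynamics by quantiles and let $t\to\infty$. Consequently
\begin{equation}\label{eq:height}
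\mu^+(\|h\|_\infty\le2\ell)\longrightarrow1 .
\end{equation}
In particular Proposition~\ref{prop:window} applies, and the window is $O(n^2)$.

For the upper bound, \eqref{eq:dominate} and Lemmas~\ref{lem:contract} and~\ref{lem:smoothing} give
\[
\sup_{h\in[0,n]^{\Lambda_n}}\dtv(t+2n^2,h)\le\sqrt2\,n^{d/2}e^{-(\lambda-\lambda^2/2)t}+o(1).
\]
This is at most $\epsilon$ at a time $t=\frac d{\pi^2}n^2\log n+O(n^2)$.

For the lower bound, note that conditioning a Gaussian to be non-negative raises its quantiles. So the chain started from $h^+$ dominates the chain without a floor started from $h^+$. At $t=\lambda^{-1}(\log n-2\log\log n)$ we obtain
\[
\E\cV(h_t^+)\ge n\langle\one,e^{-tL}\one\rangle\ge ne^{-\lambda t}\langle\one,\varphi_1\rangle^2\ge cn^d(\log n)^2 .
\]
By Lemma~\ref{lem:variance}, the standard deviation of $\cV(h_t^+)$ is $O(n^{d/2+1})$, which is $O(n^d)$ because $d\ge2$. On the other hand, \eqref{eq:height} shows that $\cV\le2\ell n^d$ with high probability under $\mu^+$. Hence $\dtv(t,h^+)\to1$. This proves the lower bound, and also shows that $n^2=o(\tmix(\epsilon))$.
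\end{proof}

\appendix
\section{Standard estimates for the Laplacian on $\Lambda_n$}

The eigenvectors and eigenvalues of $L=I-P$ can be indexed by $k\in\{1,\dots,n-1\}^d$:
\[
\varphi_k(x)=\prod_{j=1}^d\sqrt{\frac2n}\,\sin\frac{\pi k_jx_j}n,\qquad\lambda_k=\frac1d\sum_{j=1}^d\Big(1-\cos\frac{\pi k_j}n\Big)\ge\frac{2|k|^2}{dn^2}.
\]
As before, $\varphi_1$ denotes the ground state $k=(1,\dots,1)$, and $\lambda_2$ the second smallest eigenvalue.

\begin{fact}\label{fact:box}
The following hold, with constants depending on $d$.
\begin{enumerate}
\item[(i)] We have $n^2\lambda\to\frac{\pi^2}2$, $\;n^2(\lambda_2-\lambda)\to\frac{3\pi^2}{2d}$, $\;\|P\|=1-\lambda$, and $\langle\one,\varphi_1\rangle^2\sim(8n/\pi^2)^d$.
\item[(ii)] We have $\nu_x([0,z])\le(2dz)^{d/2}$ for all $x$ and $z>0$.
\item[(iii)] For $t\ge\theta n^2$, we have $\tr e^{-tL}\le C(\theta)e^{-\lambda t}$. For all $t\ge0$, we have $\|e^{-tL}\one\|_\infty\le Ce^{-\lambda t}$.
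\item[(iv)] If $d\ge2$, then $L^{-1}(x,x)\le C\log n$.
\end{enumerate}
\end{fact}

\begin{proof}
Item (i) follows from the formulas above and the identity $\sum_{j=1}^{n-1}\sin(\pi j/n)=\cot(\pi/2n)$. For (ii), note that $\varphi_k(x)^2\le(2/n)^d$, and that at most $(n\sqrt{dz/2})^d$ indices have $\lambda_k\le z$.

For (iii), we have $\tr e^{-tL}\le e^{-\lambda(t-\theta n^2)}\sum_ke^{-2\theta|k|^2/d}$. Expanding in eigenvectors gives $\|e^{-tL}\one\|_\infty\le2^{d/2}\tr e^{-tL}$, which we use for $t\ge n^2$. For smaller $t$ we use $\|e^{-tL}\one\|_\infty\le1$. Finally, $L^{-1}(x,x)\le Cn^{2-d}\sum_k|k|^{-2}$, which gives (iv).
\end{proof}

\end{document}
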